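# Corner scattering for divergence-form operators: the exceptional cases, and uniqueness from one far-field pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study corner scattering for $\nabla\cdot\gamma\nabla+k^2\rho$ in the plane. We extend Xiao's corner theorem to arbitrary anisotropic jumps, assuming only mean convergence of the coefficients at the tip. We then treat the waves which that theorem excludes. For locally constant isotropic coefficients, a rational angle scatters every incident wave unless the material constants lie on explicit algebraic curves. An irrational angle scatters every wave except the multiples of one, and this exception occurs for almost every angle. Finally, one far-field pattern determines any convex polygon with unknown constant isotropic coefficients, with no condition on the angles or on the field at the vertices.

## 1. Introduction

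A *medium* is a pair of bounded measurable functions $(\gamma,\rho)$ on $\mathbb R^2$. Here $\gamma$ is a real symmetric, uniformly positive definite matrix, $\rho$ has a positive lower bound, and $K=\operatorname{supp}(\gamma-I)\cup\operatorname{supp}(\rho-1)$ is compact.

An *incident wave* is a solution $v\not\equiv0$ of $\Delta v+k^2v=0$ in $\mathbb R^2$, with $k>0$. The total field is the unique $U\in H^1_{\rm loc}$ such that
$$\nabla\cdot\gamma\nabla U+k^2\rho U=0$$
and $U-v$ is radiating [X, Lemma 2.1]. The wave is *scattered* if $U-v$ has a nonzero far-field pattern. Otherwise Rellich's lemma gives $U=v$ in the unbounded component $G$ of $\mathbb R^2\setminus K$. We call an angle *rational* if it lies in $\pi\mathbb Q$.

### Previous results

For $\gamma=I$, a corner at which $\rho$ jumps scatters every wave [BPS, EH, SS], and one far-field pattern determines a convex polygon [HSV, EH]. See [RX] for corners made of several sectors.

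For $\gamma\ne I$, Xiao [X], extending [CX], considered a straight corner of angle $\omega$ near which $\gamma$ is scalar. She assumed that $\gamma\in W^{1,\infty}$ and $\Delta\gamma^{1/2}\in L^\infty$ in the corner, and that $\gamma,\rho$ have Hölder limits $a,n$ at the tip $0$. If $n\neq1$ and $\gamma-1=O(|x|^{2+\epsilon})$, every wave is scattered. If $a\ne1$, her theorem excludes two families:

- waves vanishing at the tip to an order $N\geq1$ with $\sin N\omega=0$;
- certain waves with $v(0)\ne0$ and $\nabla v(0)=0$.

Kow, Salo and Shahgholian [KSS2] allow piecewise $C^1$ corners, edges in higher dimensions, and $C^1$ matrices $\gamma$. They treat two cases. In the first, $n\ne1$, $\gamma-I=O(|x|^{2+\epsilon})$ and $\nabla\gamma=O(|x|^{1+\epsilon})$. In the second, $n=1$, $\gamma(0)-I$ is a nonzero multiple of an orthogonal matrix, and $\sin N\omega\ne0$. They point out the difficulty of general matrices.

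Both excluded families contain non-scattered waves when $a=n$ [X, CVX, KSS1, CHLX]; see the survey [CV]. Right angles with constant coefficients were studied in [XH]. To my knowledge, the excluded families have not been decided for any other angle when $a\ne1$ and $a\ne n$.

### New results

Let $\omega\in(0,2\pi)\setminus\{\pi\}$ and $W=\{|\theta|<\omega/2\}$. Given a positive definite symmetric matrix $A$ and $n>0$, let $(\gamma_0,\rho_0)$ equal $(A,n)$ in $W$ and $(I,1)$ outside. Write $[f]_r=\|f(r\,\cdot)\|_{L^2(B_1)}$.

**Definition.** A medium has a *corner of type $(\omega,A,n)$* if, after a rigid motion,

- $[\gamma-\gamma_0]_r+[\rho-\rho_0]_r\to0$ as $r\to0$, and
- $G\supset\Sigma\cap B_R$ for some $R>0$ and some nonempty open sector $\Sigma$ with vertex $0$, disjoint from $W$.

The corner has *order* $\tau\ge2$ if $[\gamma-\gamma_0]_r=o(r^\tau)$ and $[\rho-\rho_0]_r=o(r^{\tau-2})$. It is *flat* if it has every order. It is *exact* if $(\gamma,\rho)=(\gamma_0,\rho_0)$ near $0$.

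For example, a piecewise $C^1$ corner of the outer boundary, with coefficients continuous at the tip from inside, is a corner in this sense.

Let $e_\pm$ be the unit vectors at angles $\pm\omega/2$, and let $\omega'$ be the opening of $A^{-1/2}W$. Put
$$a=\sqrt{\det A},\qquad \lambda=|A^{-1/2}e_+|/|A^{-1/2}e_-|.$$
Let $N_0$ and $N_1$ be the vanishing orders at $0$ of $v$ and of $v-v(0)$.

**Theorem 1.** *Suppose that the medium has a corner of type $(\omega,A,n)$.*

*(a) If $v(0)=0$ or $\nabla v(0)\ne0$, then $v$ is scattered unless $N=N_1$ satisfies*
$$\lambda^N+\lambda^{-N}=2\cos N\omega\cos N\omega'+(a+a^{-1})\sin N\omega\sin N\omega'.\tag{1}$$

*(b) If $A=aI$, $v(0)\ne0$ and $\nabla v(0)=0$, then $v$ is scattered unless*
$$(a-1)\cos\omega\,(\partial_1^2-\partial_2^2)v(0)=k^2(a-n)v(0),\qquad (a-1)\cos\omega\,\partial_1\partial_2v(0)=0.\tag{2}$$

*(c) If $A=I$, $n\ne1$ and $[\gamma-I]_r=o(r^{2+N_0-N_1})$, then $v$ is scattered. In particular, $[\gamma-I]_r=o(r^2)$ suffices for all waves.*

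For $A=aI\ne I$, condition (1) says $\sin N\omega=0$. Thus Theorem 1 contains [X, Theorem 1], apart from one assertion that needs correction (Remark 7). In (c), $o(r^2)$ cannot be replaced by $O(r^2)$ (Remark 8).

If $A$ is not diagonal, then $\lambda\ne1$, and (1) forces $N|\log\lambda|\le|\log a|$. So only finitely many vanishing orders can be exceptional, even for a rational angle.

We next turn to the excluded waves. Let $A=aI$, $b=1/a$ and $\mu=n/a$. With $(x)_i=x(x+1)\cdots(x+i-1)$, define for $m,l\ge0$
$$C_{m,l}=\frac1{l!}\sum_{i=0}^l\binom li\frac{(-1)^i\mu^{l-i}}{(m+1)_i\,(m+l+i)_{l-i}},\tag{3}$$
$$L^\pm_{m+2l,m}=C_{m,l}\big[(1-\beta)\sin(m+l)\omega\pm(1+\beta)\sin l\omega\big],\qquad\beta=\frac{bm}{m+2l}.\tag{4}$$
Here $\beta=0$ if $m=0$. All other entries of the lower triangular matrices $L^\pm$ are zero.

Suppose $\omega=p\pi/q$ in lowest terms, and let $2s=\operatorname{lcm}(2,q)$. For $N=0,q,2q,\dots$ put
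$$H_N^\pm=(L^\pm_{N+2h,N+2i})_{1\le h\le s,\ 0\le i<s},$$
omitting $H_0^-$. Let $\mathcal E_\omega$ be the set of $(a,\mu)$ for which one of these matrices is singular.

**Theorem 2 (rational angles).** *Let $\omega=p\pi/q$ and $a\ne1$.*

*(a) If $(a,\mu)\notin\mathcal E_\omega$, a corner of type $(\omega,aI,n)$ and order $2s$ scatters every incident wave at every wave number.*

*(b) The set $\mathcal E_\omega$ is nowhere dense. For each $\mu\ne1$ it contains at most countably many points $(a,\mu)$.*

*(c) There is a finite set $F_\omega$ with the following property. If $(a,\mu)\in\mathcal E_\omega$ and $a\notin F_\omega$, then for every $k$ some medium with an exact corner of this type has a non-scattered wave.*

*(d) For $q\le4$, $F_\omega$ is empty, and $(a,\mu)\in\mathcal E_\omega$ exactly in the following cases:*

- *$n=a$;*
- *$q=3$ and $(9l^2+1)\,a(n-1)=(9l^2-3)(a^2-n)$ for an integer $l\ge1$;*
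- *$q=4$ and $(4l+3)\,a(n-1)=(4l+1)(a^2-n)$ for an integer $l\ne-1$.*

**Theorem 3 (irrational angles).** *Let $\omega\notin\pi\mathbb Q$ and $a\ne1$.*

*(a) There is a formal series $v_*$, depending only on $(\omega,a,n,k)$, such that every wave not scattered by a flat corner of type $(\omega,aI,n)$ is a multiple of $v_*$.*

*(b) Suppose that $|\sin2h\omega|\ge e^{-Ch}$ for all $h\geq1$, as holds with some $C$ for almost every $\omega$. Then $v_*$ is an incident wave with $|v_*|\le C'e^{C'|x|^2}$, and some medium with an exact corner of this type does not scatter it.*

*(c) Fix $\omega$ and $\mu\ne1$. For almost every $a$, a flat corner of type $(\omega,aI,\mu a)$ scatters, at every wave number, every wave of growth $|v|\le e^{o(|x|^2)}$.*

*(d) A medium with two flat isotropic corners, each with an irrational angle and $a\ne1$, scatters every Herglotz wave. If the two bisectors meet at an irrational angle, it scatters every incident wave.*

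Consequently, for every angle, every $\mu\ne1$ and almost every $a$, a flat corner scatters all Herglotz waves and all finite sums of plane waves.

The last theorem has no exceptional parameters.

**Theorem 4.** *(a) Suppose that $K$ lies in a closed sector $S$ of opening less than $\pi$, whose vertex is a flat corner of type $(\omega,aI,n)$ with $(a,n)\ne(1,1)$. If $v$ is scattered, then $U|_{\mathbb R^2\setminus S}$ has no real-analytic continuation to a neighbourhood of the vertex.*

*(b) Consider the media for which $\operatorname{conv}K$ is a polygon with such a corner at each vertex. The types are unknown and may vary from vertex to vertex. In this class, the far-field pattern of one plane wave at one wave number determines $\operatorname{conv}K$.*

The uniqueness proofs in [HSV, EH, CX] rest on the absence of local non-scattering solutions at a corner. By Theorems 2 and 3, such solutions can exist when $a\neq1$. We show instead that, in the situation of Theorem 4, they must be entire.

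Two questions are left open: the converse in Theorem 2(c) for $a\in F_\omega$, and whether an exceptional wave can be bounded when $\mu\ne1$.

## 2. Reduction to two Cauchy problems

Let $v\not\equiv0$ solve the Helmholtz equation near $0$. By the Cauchy–Kovalevskaya theorem, there are unique analytic germs $u_\pm$ with
$$\nabla\cdot A\nabla u_\pm+k^2nu_\pm=0,\qquad u_\pm=v,\quad \nu\cdot A\nabla u_\pm=\partial_\nu v\quad\text{on }\mathbb Re_\pm .$$
Define $Lv=u_+-u_-$.

Call $P$ *$A$-harmonic* if $\nabla\cdot A\nabla P=0$. The lowest Taylor term of $u_\pm$ is $A$-harmonic, so its Cauchy data are nonzero. Hence $u_\pm$ vanishes to order $N_0$.

We also have $\nabla u_\pm=O(|x|^{N_1-1})$. This is clear if $N_0\geq1$. If $N_0=0$, then $N_1\le2$ because $\Delta v(0)\ne0$, and $\nabla v(0)=0$ implies $\nabla u_\pm(0)=0$.

The compactness step below follows the Karp–Shahgholian growth argument used in [SS, KSS2]. No monotonicity formula is needed.

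**Lemma 5.** *Let $U\in H^1(B_R)$ solve the equation of a medium with a corner of type $(\omega,A,n)$. Suppose that $U=v$ near $0$ in a nonempty open sector $\Sigma$ with vertex $0$, disjoint from $W$. If $m\ge1$ and*
$$[\gamma-\gamma_0]_r=o(r^{m-N_1}),\qquad[\rho-\rho_0]_r=o(r^{m-2-N_0}),$$
*then $Lv=O(|x|^{m+1})$.*

*Proof.* Shrink $R$ as needed and put $d=u_--u_+$. Since $d(0)=0$, induction on $m$ lets us assume that $d=d_m+O(|x|^{m+1})$, with $d_m$ homogeneous of degree $m$. Then $d_m$ is $A$-harmonic. We must show that $d_m=0$.

Choose a smooth $\psi(\theta)$ on $[-\omega/2,\omega/2]$, equal to $0$ near $\omega/2$ and to $1$ near $-\omega/2$. Set
$$V=u_++\psi d\ \text{ in }W,\qquad V=v\ \text{ outside }W.\tag{5}$$
Then $V$ is Lipschitz, $|V|\le C|x|^{N_0}$ and $|\nabla V|\le C|x|^{N_1-1}$. For a test function $\varphi$, integration by parts and the conditions on the two edges give
$$\int\gamma_0\nabla V\cdot\nabla\varphi-k^2\rho_0V\varphi=\int_WA\nabla\psi\cdot(d\nabla\varphi-\varphi\nabla d)=:\Lambda_d(\varphi).$$
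Since $|\nabla\psi|\le C/|x|\in L^{3/2}_{\rm loc}$ and $d_m(0)=0$, the functional $\Lambda_{d_m}$ is bounded on $H^1_0(B_3)$.

Let $Z=U-V$, and write $f_r=f(r\,\cdot)$. The hypotheses give, for $\varphi\in H_0^1(B_3)$,
$$\int\gamma_r\nabla Z_r\cdot\nabla\varphi-k^2r^2\rho_rZ_r\varphi=-r^m\Lambda_{d_m}(\varphi)+o(r^m)\|\varphi\|_{H^1}.\tag{6}$$

We claim that $[Z]_r=O(r^m)$. Otherwise there are $r_i\to0$ with
$$r_i^{-m}[Z]_{r_i}=\max_{r_i\le r\le R}r^{-m}[Z]_r\to\infty .$$
The functions $Z_{r_i}/[Z]_{r_i}$ have norm $1$ in $L^2(B_1)$ and norm at most $3^{m+1}$ in $L^2(B_3)$. By (6) and Caccioppoli's inequality, a subsequence converges weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$ to some $Y\ne0$. Since $\gamma_r\to\gamma_0$ in $L^2(B_2)$, we have $\nabla\cdot\gamma_0\nabla Y=0$.

The function $Y$ is harmonic in the connected set $B_2\setminus\overline W$ and vanishes on $\Sigma\cap B_2$. So it vanishes outside $W$. Therefore $\gamma_0\nabla Y=A\nabla Y$, and $Y$ is $A$-harmonic in all of $B_2$. Hence $Y=0$, a contradiction.

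By the claim, a subsequence of $r^{-m}Z_r$ has a weak limit $Y\in H^1(B_2)$, with
$$\int\gamma_0\nabla Y\cdot\nabla\varphi=-\Lambda_{d_m}(\varphi).$$
As before, $Y=0$ outside $W$. Near each open edge of $W$ we have $\nabla\psi=0$, so $Y$ is $A$-harmonic across that edge and vanishes near it.

In $W\cap B_2$ the function $Y+\psi d_m$ is $A$-harmonic. It vanishes near the upper edge, hence identically. It equals $d_m$ near the lower edge. Thus $d_m=0$. ∎

In particular, $Lv=0$ if the corner is flat.

## 3. The matrix of $L$ and the proof of Theorem 1

By a dilation we assume from now on that $k=2$. Put
$$E_m(t)=\sum_{i\ge0}\frac{(-t)^i}{i!\,(m+1)_i}.$$
Then $r^mE_m(r^2)=m!J_m(2r)$ and $|E_m(r^2)|\le1$. Expand
$$v=\sum_{m\ge0}r^mE_m(r^2)(x_m^+\cos m\theta+x_m^-\sin m\theta),\qquad x_0^-=0.\tag{7}$$

Neumann's expansion of a power in Bessel functions [W, §5.2] reads
$$1=\sum_{h\ge0}\frac{t^hE_{m+2h}(t)}{h!\,(m+h)_h}.$$
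Multiply the $i$-th term of $E_m(t)$ by this identity, taken at $(m+2i,\mu t)$. This gives the power series identity
$$E_m(t)=\sum_{l\geq0}C_{m,l}\,t^lE_{m+2l}(\mu t).$$

Let $A=aI$ and $\phi=\pm\omega/2$. For a single mode $v=r^mE_m(r^2)\Theta(\theta)$, the Taylor series of $u_\pm$ is therefore
$$\sum_{l\ge0}C_{m,l}\,r^ME_M(\mu r^2)\Big[\Theta(\phi)\cos M(\theta-\phi)+\frac{\Theta'(\phi)}{aM}\sin M(\theta-\phi)\Big],\qquad M=m+2l,$$
with the last term omitted if $m=0$. Indeed, this series solves the equation and has the required Cauchy data.

Subtracting the two series and summing over the modes gives
$$Lv=\sum_Mr^ME_M(\mu r^2)\big[(L^+x^+)_M\sin M\theta+(L^-x^-)_M\cos M\theta\big].$$
Thus $Lv=O(|x|^{m+1})$ if and only if rows $0,\dots,m$ of the two systems $L^\pm x^\pm=0$ hold.

From (3) and (4),
$$C_{m,1}=\frac{\mu-1}{m+1},\qquad C_{m,2}=\frac{(\mu-1)\big((m+1)\mu-m-3\big)}{2(m+1)_3},\qquad L^\pm_{m,m}=(1-b)\sin m\omega.\tag{8}$$
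If $a=1$ and $\mu\ne1$, the diagonal vanishes, and
$$L^\pm_{m+2,m}=\frac{2(\mu-1)\big[\sin(m+1)\omega\pm(m+1)\sin\omega\big]}{(m+1)(m+2)}\ne0,\tag{9}$$
except for the irrelevant entry $L^-_{2,0}$. Here we used $|\sin j\omega|<j|\sin\omega|$ for $j\ge2$.

*Proof of Theorem 1.* Suppose that $v$ is not scattered.

(a) Lemma 5 applies with $m=N$. So $u_+$ and $u_-$ have the same Taylor term $P$ of degree $N$. It is $A$-harmonic, and the corresponding term $H\ne0$ of $v$ is harmonic. On both edges, $P=H$ and $\nu\cdot A\nabla P=\partial_\nu H$. Taking real or imaginary parts, we may assume that $P$ and $H$ are real.

Identify $x$ with $z\in\mathbb C$ and put $\zeta=\sqrt a\,A^{-1/2}x$. Then $H=\operatorname{Re}(c'z^N)$ and $P=\operatorname{Re}(c\zeta^N)$. The fields $\nabla H$ and $A\nabla P$ have stream functions $\operatorname{Im}(c'z^N)$ and $a\operatorname{Im}(c\zeta^N)$. The transmission conditions therefore say that $c'z^N=D(c\zeta^N)$ on both edges, where $D=\operatorname{diag}(1,a)$.

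Let $y\ne0$ be the value of $c\zeta^N$ at $e_-$, and let $R_t$ denote rotation by $t$. Comparing the two edges gives
$$R_{N\omega}Dy=\lambda^NDR_{N\omega'}y.$$
Hence $R_{-N\omega'}D^{-1}R_{N\omega}D$ has the eigenvalue $\lambda^N$. Its determinant is $1$ and its trace is the right side of (1). This proves (1).

(b) Lemma 5 applies with $m=2$. Row $2$ gives $(a-1)\cos\omega\,x_2^+=(a-n)x_0^+$ and $(a-1)\cos\omega\,x_2^-=0$. This is (2).

(c) Lemma 5 applies with $m=N_0+2$. By (9), row $N_0+2$ gives $x_{N_0}^\pm=0$, a contradiction. ∎

## 4. Construction of non-scattering media

**Lemma 6.** *Let $A=aI\ne I$, and let $v$ be a real incident wave with $Lv=0$. Then some medium with an exact corner of type $(\omega,aI,n)$ does not scatter $v$.*

*Proof.* Let $u=u_+=u_-$. Row $1$ gives $\nabla v(0)=0$.

For small $\delta$, choose a smooth $\chi(r)\in[0,1]$, equal to $1$ for $r\le\delta^2$ and to $0$ for $r\ge\delta$, with
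$$r|\chi'|+r^2|\chi''|\le\eta:=C/|\log\delta|.$$
Outside $W$ put $U=v$ and $(\gamma,\rho)=(I,1)$. In $W$ put
$$U=v+\chi(u-v),\qquad g=(1-\chi+\chi/a)^{-1}.$$
On the edges, $U=v$ and $g\,\partial_\nu U=\partial_\nu v$. Since $U-v$ has compact support, it suffices to choose the coefficients in $W$ so that $U$ is a weak solution.

*Case 1: $v(0)\ne0$.* Here $u-v=O(r^2)$ and $\nabla U=O(r)$. Hence in $W\cap B_\delta$,
$$\nabla\cdot g\nabla U=-k^2g(1-\chi+\chi\mu)U+O(\eta).$$
Take $\gamma=gI$ and $\rho=-\nabla\cdot(g\nabla U)/(k^2U)$ there, and $(I,1)$ elsewhere. For small $\delta$, $\rho$ is bounded above and below by positive constants. It equals $n$ in $W\cap B_{\delta^2}$.

*Case 2: $v$ vanishes to order $N\ge2$.* Let $v_N$ and $u_N$ be the leading terms. For $0\le t\le1$, the real harmonic polynomial $(1-t)v_N+tu_N$ is nonzero, since its Cauchy data on an edge are $(v_N,(1-t+t/a)\partial_\nu v_N)$. The length of its gradient is a positive constant times $r^{N-1}$. So we can fix $R$ such that $|\nabla U|\ge cr^{N-1}$ in $W\cap B_R$ for all small $\delta$.

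Let $\rho_1=n$ for $r<\delta^2$ and $\rho_1=1$ otherwise. In $W$, the function $f=\nabla\cdot g\nabla U+k^2\rho_1U$ is supported in $\delta^2\le r\le\delta$, and $|f|\le C\eta r^{N-2}$. The radial field
$$X_1=-\frac{x}{r^2}\int_0^rf(t,\theta)\,t\,dt$$
has divergence $-f$ and is tangent to the edges. It vanishes for $r<\delta^2$, and $|X_1|\le C\eta r^{N-1}$.

Fix a cutoff $\chi_1(r)$ equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. On $\Omega=W\cap\{R/2<r<R\}$, choose a constant $c_1=O(\eta)$ such that $f_1=\nabla\chi_1\cdot X_1+k^2c_1v^2$ has mean zero. Bogovskiĭ's theorem [G, §III.3] gives $X_2\in W_0^{1,4}(\Omega)$ with $\nabla\cdot X_2=-f_1$ and $\|X_2\|_{W^{1,4}}\le C\|f_1\|_{L^4}$. In particular $\|X_2\|_\infty=O(\eta)$.

Put $X=\chi_1X_1+X_2$ and $\rho=\rho_1+c_1v\mathbf 1_\Omega$. Then
$$\nabla\cdot(g\nabla U+X)+k^2\rho U=0\quad\text{in }W.$$
The field $X$ has no flux through the edges, and $|X|\le C\eta|\nabla U|$. With $\xi=\nabla U$, define in $W\cap B_R$
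$$\gamma=gI+|\xi|^{-2}\big(X\xi^T+\xi X^T-(X\cdot\xi)I\big),$$
and put $\gamma=I$ elsewhere. Then $\gamma\nabla U=g\nabla U+X$ in $W$. For small $\delta$, $(\gamma,\rho)$ is a medium with the required exact corner. ∎

**Remark 7.** Theorem 1(b) is sharp. Let $a\ne1$, and let $v$ be any real wave with $v(0)\neq0$ and $\nabla v(0)=0$ that satisfies (2). Then $Lv=O(|x|^3)$. So the function $V$ in (5) satisfies the transmission conditions, and $\Delta V=-k^2\mu V+O(r)$ in $W$. Case 1, with $V$ in place of $u$, gives a medium that does not scatter $v$. It has $\gamma=aI$ and $\rho=n+O(r)$ in $W$ near the tip.

This affects two earlier statements. Item (II-c-ii) of [X, Theorem 1] also asserts that the odd modes of a non-scattered wave vanish, which fails for variable $\rho$. The irrational-angle statement [KSS2, Theorem 1.7] needs the proviso, implicit in the remark following it, that the leading term of $v-v(0)$ is harmonic.

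**Remark 8.** Let $N\ge2$, $\sin N\omega=0$ and $J_N'(kR)=0$ with $R>0$. Take any $a,n>0$ and $U=v=J_N(kr)\cos N(\theta-\omega/2)$. With $\chi$ as above, put in $W\cap B_R$
$$\gamma=a+\frac{k^2(a-n)}{2N}r^2\chi(r),\qquad\rho=\gamma-\frac{\gamma'(r)J_N'(kr)}{kJ_N(kr)}=a+(n-a)\chi+O(\eta),$$
where the fraction is read as $0$ for $r\geq\delta$. This medium has a corner of type $(\omega,aI,n)$. It does not scatter $v$, since $\partial_\nu v=0$ on $\partial(W\cap B_R)$. So Theorem 1(a) is sharp for isotropic $A$, the rate in Theorem 1(c) is sharp, and Theorem 2(a) requires a hypothesis on the order.

## 5. Proofs of Theorems 2 and 3

We use the normalized unknowns $y_m=\Gamma(m/2+1)x_m$. In these unknowns the matrices become $\tilde L^\pm_{m+2l,m}=(m/2+1)_l\,L^\pm_{m+2l,m}$. Each denominator in the sum (3) is at least $(m+1)_l$, so
$$|\tilde L^\pm_{m+2l,m}|\le2(1+b)\frac{(1+\mu)^l}{l!}.\tag{10}$$
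Also, $(m/2+1)_l\,C_{m,l}\to((\mu-1)/2)^l/l!$ as $m\to\infty$.

If $|y_m|\le C^{m+1}$, then (7) converges on $\mathbb R^2$ to a solution bounded by $C'e^{C'|x|^2}$.

### Proof of Theorem 2

**(a)** Suppose that $v$ is not scattered. Let $N=N_0$, and choose a sign with $x^\pm_N\ne0$. Lemma 5 applies with $m=N+2s$.

Row $N$ gives $\sin N\omega=0$, so $q\mid N$. The diagonal entry in row $N+2s$ also vanishes. Hence rows $N+2,N+4,\dots,N+2s$ read
$$H_N^\pm\,(x^\pm_N,x^\pm_{N+2},\dots,x^\pm_{N+2s-2})^T=0.$$
Thus $(a,\mu)\in\mathcal E_\omega$.

**(b)** Each $\det H_N^\pm$ is a polynomial in $(b,\mu)$. At $b=1$ and $\mu\ne1$, the matrix is triangular with the nonzero diagonal entries (9). So for fixed $\mu\ne1$, each determinant has finitely many zeros $b$. This proves the countability statement.

Put $\varsigma=\pm\cos N\omega\in\{1,-1\}$. Up to the common factor $\cos N\omega$, the $(h,i)$ entry of $H^\pm_N$, for $i\le h$, is
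$$C_{N+2i,h-i}\big[(1-\beta)\sin(h+i)\omega+\varsigma(1+\beta)\sin(h-i)\omega\big],\qquad\beta=b\,\frac{N+2i}{N+2h}.\tag{11}$$
Let $N\to\infty$ with $\varsigma$ fixed. Up to sign, the normalized matrices $\tilde H_N^\pm$ converge, locally uniformly in $(b,\mu)$, to a matrix with determinant $((\mu-1)/2)^sP_\varsigma(b)$, where
$$P_\varsigma(b)=\det\left(\frac{(1-b)\sin(h+i)\omega+\varsigma(1+b)\sin(h-i)\omega}{(h-i)!}\right)_{1\le h\le s,\ 0\le i<s}$$
and the entries with $i>h$ are zero.

Since $P_\varsigma(1)=(2\varsigma\sin\omega)^s\ne0$, the set
$$F_\omega=\{a>0:P_1(1/a)P_{-1}(1/a)=0\}$$
is finite. Near any point with $a\notin F_\omega$ and $\mu\ne1$, the matrices $\tilde H_N^\pm$ have uniformly bounded inverses for all large $N$. Near such a point, $\mathcal E_\omega$ is a finite union of zero sets of nonzero polynomials. So $\mathcal E_\omega$ is nowhere dense.

**(c)** If $\mu=1$, apply Lemma 6 to $v=J_0(kr)$, for which $u_\pm=v$.

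If $\mu\ne1$, there is a largest $N$ for which one of the matrices $H_N^\pm$ is singular. Fix the corresponding sign. We seek a solution consisting of the blocks
$$Y_t=(y_{N+2st+2i})_{0\le i<s},\qquad t\ge0,$$
with all other coefficients zero.

Row $N$ holds automatically. The remaining rows form a block lower triangular system with diagonal blocks $\tilde H^\pm_{N+2st}$. Choose a real $Y_0\ne0$ in the kernel of the first block. The later blocks have uniformly bounded inverses, so they determine $Y_1,Y_2,\dots$. By (10),
$$|Y_t|\le C\max_{t'<t}|Y_{t'}|.$$
Thus $y_m$ grows at most exponentially. We obtain a real incident wave with $Lv=0$, and Lemma 6 applies.

**(d)** Replacing $\omega$ by $-\omega$ or $\omega+\pi$ in (11), with $\varsigma$ fixed, only changes signs of rows and columns. So we may take $\omega=\pi/q$. Note that $\varsigma=-1$ occurs only for $N>0$.

Write $c_m=C_{m,1}$, $c'_m=C_{m,2}$, $X=\mu-b$ and $Y=1-b\mu$. Let $\doteq$ denote equality up to a nonzero factor. We expand the determinant $\mathcal D_\varsigma$ of (11) and use (8).

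For $q=2$, $\mathcal D_\varsigma\doteq c_N\doteq\mu-1$.

For $q=4$,
$$\begin{aligned}
\mathcal D_1&\doteq c_Nc_{N+2}-(1-b)c_N'\doteq(\mu-1)\big[(N+3)X-(N+1)Y\big],\\
\mathcal D_{-1}&\doteq b\,c_Nc_{N+2}+(1-b)c_N'\doteq(\mu-1)\big[(N+1)X-(N+3)Y\big].
\end{aligned}$$

For $q=3$, put $M=N+3$ and $\Pi=(N+4+b(N+2))\,c_Nc_{N+2}c_{N+4}$. Then
$$\begin{aligned}
\mathcal D_1&\doteq\Pi+(1-b)\big[(N+2)c_Nc'_{N+2}-(N+4)c'_Nc_{N+4}\big]\\
&\doteq(\mu-1)^2\big[(M^2+1)X-(M^2-3)Y\big],\\
\mathcal D_{-1}&\doteq\Pi-(1-b)\big[(N+4)c_Nc'_{N+2}-(N+2)c'_Nc_{N+4}\big]\doteq(\mu-1)^3(1+b).
\end{aligned}$$

Since $a^2X=a(n-1)$ and $a^2Y=a^2-n$, these give the stated conditions. In all three cases, each $P_\varsigma$ is a nonzero multiple of $1$, $b$, $1+b$ or $b(1+b)$. Hence $F_\omega$ is empty. ∎

### Proof of Theorem 3

**(a)** By Lemma 5, a non-scattered wave satisfies $Lv=0$. The diagonal entries $L^\pm_{m,m}$ are nonzero for $m\ge1$. So the formal solutions are the multiples of one series
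$$v_*=\sum_{i\ge0}x_{2i}\,r^{2i}E_{2i}(r^2)\cos2i\theta,\qquad x_0=1.\tag{12}$$

**(b)** By (10) and induction,
$$|y_{2i}|\le C^i\prod_{h=1}^i|\sin2h\omega|^{-1}.$$
Put $\zeta=e^{4\mathrm i\omega}$, so that $|1-\zeta^h|=2|\sin2h\omega|$. Following Hardy and Littlewood [HL], we use the formal identity
$$\sum_{i\ge0}\frac{z^i}{(1-\zeta)\cdots(1-\zeta^i)}=\exp\sum_{h\ge1}\frac{z^h}{h(1-\zeta^h)}.$$
It holds because both sides solve $F(\zeta z)=(1-z)F(z)$ with $F(0)=1$.

By hypothesis, the right side has a positive radius of convergence. So the products, and hence the $y_{2i}$, grow at most exponentially. Thus $v_*$ is a real incident wave with the stated bound, and Lemma 6 applies.

**(c)** Suppose that $v_*$ is an incident wave with $|v_*|\le C_\delta e^{\delta|x|^2}$ for every $\delta>0$. Take Fourier coefficients on the circle $r^2=i/\delta$. Since $E_{2i}(i/\delta)\to e^{-1/(2\delta)}$, we get $|x_{2i}|\le C'_\delta(e\delta/i)^i$ for large $i$. Hence
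$$|y_{2i}|^{1/i}\to0.\tag{13}$$
We show that (13) fails for almost every $a$.

Write $L^+=L^1+(1-b)L'$, where $L^1$ and $L'$ do not depend on $b$. Then $L^1$ has zero diagonal and $L'_{m,m}=\sin m\omega$. With $t=1/(1-b)$, the system is $(tL^1+L')x=0$.

By induction, $y_{2i}$ is a polynomial in $t$ of degree $i$. Its leading coefficient has modulus
$$i!\prod_{h=1}^i\frac{|L^1_{2h,2h-2}|}{|\sin2h\omega|}\ge c^i,$$
because $|L^1_{2h,2h-2}|\ge c/h$ for some $c>0$, by (9).

Pólya's inequality [AZ] says that a monic polynomial $P$ of degree $i$ satisfies
$$\big|\{t\in\mathbb R:|P(t)|\le\epsilon^i\}\big|\le4\epsilon.$$
So each set $\{t:|y_{2i}(t)|\le(c\epsilon)^i\}$ has measure at most $4\epsilon$. Any $t$ satisfying (13) lies in all but finitely many of these sets. By Fatou's lemma, the set of such $t$ has measure at most $4\epsilon$, for every $\epsilon>0$. It is therefore null, and so is the corresponding set of $a$.

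**(d)** By (12), a non-scattered wave is even about both tips, so it is periodic. Herglotz waves tend to zero at infinity, so it is not a Herglotz wave.

It is also symmetric about both bisectors. If these meet at an irrational angle, the wave is invariant under an irrational rotation about their intersection $x_*$. It is then a multiple of $J_0(k|x-x_*|)$, which is not periodic. ∎

## 6. Analytic continuation and uniqueness

For harmonic functions, transmission conditions on two lines force invariance under rotation by $2\omega$. Friedman and Isakov [FI] used this in the conductivity problem. Here the invariance fails, but the error is a Volterra operator.

**Proposition 9.** *Let $A=aI\ne I$, and let $\Sigma$ be an open sector with vertex $0$ and opening greater than $\pi$. If $v$ solves the Helmholtz equation in $\Omega=B_{2\delta}\cup\Sigma$ and $Lv=0$, then $v$ extends to a solution in $\mathbb R^2$.*

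*Proof.* Near $0$ write
$$v=\sum_{m\geq0}E_m(r^2)(f_mz^m+g_m\bar z^m),\qquad f_0=g_0.$$
Let $\Omega^*=\{\bar z:z\in\Omega\}$. By Vekua's theorem [V, Chapter I], a Helmholtz solution in the simply connected domain $\Omega$ has the form $\mathcal V(z,\bar z)$, with $\mathcal V$ holomorphic in $\Omega\times\Omega^*$. Hence
$$f(z)=\sum f_mz^m=\mathcal V(z,0)-g_0$$
is holomorphic in $\Omega$. Likewise $g(z)=\sum g_mz^m$ is holomorphic in $\Omega^*$. Since $|E_m(r^2)|\le1$, it suffices to show that $F=(f,g)$ is entire.

*Step 1: a functional equation.* Write $L^\pm=P\pm Q$ according to (4). Since $x_m^+=f_m+g_m$ and $x^-_m=\mathrm i(f_m-g_m)$, the coefficient sequences satisfy
$$Pf+Qg=0,\qquad Pg+Qf=0.\tag{14}$$

For integers $c\ge1$ let $I_cH(z)=\int_0^1H(tz)t^{c-1}dt$. This operator multiplies $z^m$ by $1/(m+c)$ and commutes with rotations. On a domain star-shaped about $0$, the bound $|H|\le|z|^p$ implies $|I_cH|\le|z|^p/(p+c)$.

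By (3), the multiplier $C_{m,l}$ is a linear combination of $l$-fold products of operators $I_c$. The absolute values of the coefficients sum to at most $(1+\mu)^l/l!$. For $l\geq1$, the multiplier $\beta$ is $b(1-2lI_{2l})$.

Multiply row $M$ of (14) by $z^M$, sum over $M$, and separate the terms with $l=0$. Since $b\ne1$, we obtain in $B_\delta$
$$F(e^{\mathrm i\omega}z)-F(e^{-\mathrm i\omega}z)=\sum_{l\ge1}\sum_{j=-1}^1z^{2l}\,T_{l,j}\big[F(e^{\mathrm ij\omega}\cdot)\big](z).\tag{15}$$
The $T_{l,j}$ are $2\times2$ matrices of polynomials in the operators $I_c$. On any domain star-shaped about $0$, and for all $p\geq0$,
$$|H|\le|z|^p\quad\Longrightarrow\quad|T_{l,j}H|\le C\,\frac{(1+\mu)^l}{l!}\,\frac{|z|^p}{p+1}.\tag{16}$$

*Step 2: continuation.* Consider the family $\Phi=(F_\phi)_{\phi\in\mathbb R/2\pi\mathbb Z}$, where $F_\phi(z)=F(e^{\mathrm i\phi}z)$.

Choose a closed arc $J$ of length $\pi$ and $\epsilon>0$ such that the closed $\epsilon$-neighbourhood of $J$ consists of directions of $\Sigma$. For $R>\delta$ put
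$$O=B_\delta\cup\{|\arg z|<\epsilon,\ |z|<R\}.$$
The components $f_\phi$ with $\phi\in J$, and $g_\phi$ with $\phi\in-J$, are holomorphic and uniformly bounded on $O$.

Since $2\omega\notin2\pi\mathbb Z$, every $\phi$ reaches each of $J$ and $-J$ after a uniformly bounded number of steps $\phi\mapsto\phi+2\omega$. Equation (15), evaluated at $e^{\mathrm i(\phi+\omega)}z$, expresses $F_{\phi+2\omega}-F_\phi$ in terms of $\Phi$. Sum its first component along the steps to $J$, and its second along the steps to $-J$. This gives
$$\Phi=\Phi^0+\mathcal W\Phi\quad\text{in }B_\delta .$$
Here $\Phi^0$ is a uniformly bounded family of holomorphic functions on $O$. By (16), the linear operator $\mathcal W$ satisfies, both on $O$ and on $B_\delta$,
$$\sup_\phi|\Psi_\phi(z)|\le|z|^p\quad\Longrightarrow\quad\sup_\phi|(\mathcal W\Psi)_\phi(z)|\le C_R\frac{|z|^{p+2}}{p+1}.$$
Therefore $\|\mathcal W^i\|\le(C_RR^2)^i/i!$ in the supremum norm. The series $\sum_i\mathcal W^i\Phi^0$ converges uniformly on $O$ and equals $\Phi$ on $B_\delta$.

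Thus $F$ continues holomorphically along every ray up to radius $R$. A power series has a singular point on its circle of convergence, so the radius of convergence of $F$ is at least $R$. Since $R$ is arbitrary, $F$ is entire. ∎

*Proof of Theorem 4.* (a) Suppose that there is a continuation $\tilde v$. It solves the Helmholtz equation in $B_{2\delta}\cup\Sigma$ for some $\delta>0$, where $\Sigma=\mathbb R^2\setminus S$. Since $(a,n)\ne(1,1)$, the definition of a corner gives $W\subset S$. So Lemma 5 gives $L\tilde v=0$, which also holds trivially if $\tilde v=0$.

If $a=1$, then (9) implies $\tilde v=0$. If $a\ne1$, Proposition 9 applies. In both cases $\tilde v$ extends to a solution in $\mathbb R^2$.

By unique continuation, $\tilde v-v=U-v$ in $G$. Thus $\tilde v-v$ is an entire radiating solution, and so it vanishes. Hence $v$ is not scattered.

(b) A plane wave has $N_1=1$, so it is scattered, by Theorem 1(a) or (c). Suppose that two media in the class have the same far-field pattern and different convex hulls $D_1,D_2$. After relabelling, some vertex of $D_1$ lies outside $D_2$.

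The complement of $D_1\cup D_2$ is connected, because either the union is star-shaped or the two polygons are strictly separated by a line. By Rellich's lemma, the total fields $U_1$ and $U_2$ agree in this complement. So $U_2$ continues $U_1$ analytically to a neighbourhood of that vertex. This contradicts (a). ∎
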